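\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bx}{\bs{X}}
\newcommand{\by}{\bs{Y}}
\newcommand{\bz}{\bs{Z}}
\newcommand{\bw}{\bs{W}}
\newcommand{\bt}{\bs{t}}
\newcommand{\bu}{\bs{u}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tc}{T^{\mathrm{cond}}}
\newcommand{\htc}{\hat T^{\mathrm{cond}}}
\newcommand{\Adiag}{A_{\mathrm{diag}}}
\newcommand{\Aall}{A_{\mathrm{all}}}
\newcommand{\asconv}{\overset{\mathrm{a.s.}}{\to}}
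\newcommand{\dconv}{\overset{d}{\to}}

\title{A short proof of consistency and asymptotic normality for the multivariate Azadkia--Chatterjee coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Li and Wang extended the Azadkia--Chatterjee rank coefficient to a vector response $\by$. Assuming only that $\by$ is not almost surely constant, they proved that their coefficient converges almost surely to a limit in $[0,1]$, that this limit is zero exactly under independence and one exactly under functional dependence, and that the coefficient is asymptotically normal under independence. This paper gives a short, self-contained proof of these results, and of their counterparts for conditional dependence, in the same generality. One density lemma yields all the population statements, including positivity of the asymptotic variance. One resampling inequality yields the concentration needed for consistency, removes the error caused by the empirical ranks, and verifies the main condition of the martingale central limit theorem.
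\end{abstract}

\section{Introduction}\label{sec:intro}

A coefficient of dependence is most useful when its value can be interpreted and its null distribution is simple. \citet{chatterjee} achieved both for two scalar variables. His rank coefficient estimates the measure of \citet{dette}, which is zero exactly under independence and one exactly under functional dependence, and it is asymptotically normal under independence. \citet{ac} used nearest neighbors to allow a vector covariate $\bz$ and to measure conditional dependence. Under continuity assumptions, \citet{shi} proved a central limit theorem for their coefficient under independence, and \citet{lin} proved one under dependence. More recently, \citet{gao} treated the conditional coefficient, and \citet{chhaibi} studied Chatterjee's coefficient by martingale methods.

A parallel line of work allows general responses. \citet{deb} and \citet{kpc} average a fixed kernel of the responses over the edges of a geometric graph, and the first of these papers proves a null central limit theorem under conditions on the graph. \citet{chen26} use indicators of balls in a metric space. They allow ties, and obtain a normal null limit after normalizing by a variance that depends on the realized graph.

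The work closest to ours is \citet{hlw}, who introduced a rank coefficient for a vector response and proved its main properties without any continuity assumption. Their proof is long. Atoms of $\by$ are handled by a case analysis and by an induction on the number of atomic coordinates. The central limit theorem is obtained from the joint law of two nearest neighbors, several second moment expansions, the concentration of two graph counts, and the dependency graph bound of \citet{chenshao}. This leads us to ask: \emph{can the same generality be reached without these computations?}

We show that it can, by reproving Theorems~1, 2, 3 and~5 of \citet{hlw} at full strength. The statements are theirs, and our contribution is the proof, which makes three simplifications.
\begin{enumerate}
\item The indicators $\one\{\by\ge\bt\}$ that enter the coefficient span a dense subspace of the square integrable functions of $\by$. This settles every population statement, including positivity of the variance, and atoms need no separate treatment.
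\item Under independence, the error caused by the empirical ranks becomes, given the responses, a sum of small deterministic weights over the edges of the graph. The inequality already used for consistency shows that it is negligible.
\item The leading term is a martingale whose expected sum of squares is exactly the stated variance. One concentration bound for this sum of squares then gives the limit law, directly with the deterministic normalization.
\end{enumerate}
Beyond basic measure theory and the strong law, we use three classical results, each stated where it is needed: the Glivenko--Cantelli theorem, Burkholder's inequality, and the martingale central limit theorem. We do not revisit the other results of \citet{hlw}, such as those on the limit of the variance, its estimation, and computation.

Several ingredients are borrowed. The kernel viewpoint comes from \citet{deb} and \citet{kpc}. From \citet{hlw} we keep the representation of tie-breaking, the observation in Lemma~\ref{lem:graph}(ii), the double counting behind \eqref{eq:ratio}, and the idea of applying a fourth moment Efron--Stein inequality \citep{bblm} to the graph. The decomposition \eqref{eq:hoeffding} is that of \citet{hoeffding}; it also underlies the variance formulas of \citet{hlw} and \citet{chen26}. The packing and approximation arguments in Lemma~\ref{lem:graph} go back to \citet{stone}, and versions appear in \citet{ac}. Splitting a dependent sum into independent classes is standard \citep{janson}, as is the martingale treatment of degenerate quadratic forms \citep{hall,dejong}.

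Section~\ref{sec:coef} defines the coefficient and states its population properties and consistency. Section~\ref{sec:normal} states the central limit theorem. Sections~\ref{sec:oracle} and~\ref{sec:conv} contain the proofs.

\medskip
\noindent{\bf Notations.} Inequalities and minima $\wedge$ between vectors are taken coordinatewise, and $[n]:=\{1,\dots,n\}$. We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. The letter $C$ denotes finite constants that depend only on the dimensions of the random vectors. Conditional probabilities are taken from regular conditional distributions, so all integrands below are jointly measurable.

\section{The multivariate coefficient: definitions and consistency}\label{sec:coef}

Let $\by\in\R^d$, $\bx$ and $\bz$ be random vectors on one probability space. Let $\nu$ be the product of the $d$ marginal laws of $\by$, and let $\tilde F$ be the distribution function of $\nu$. For $\bt\in\R^d$ and a random vector $\bw$, put
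\[
I_{\bt}:=\one\{\by\ge\bt\},\qquad G(\bt):=\E I_{\bt},\qquad G_{\bw}(\bt):=\E[I_{\bt}\mid\bw],\qquad D:=\int\var(I_{\bt})\,d\nu(\bt).
\]
The measures of dependence and conditional dependence of \citet{hlw} are
\[
T:=\frac1D\int\var(G_{\bz}(\bt))\,d\nu(\bt),\qquad
\tc:=\frac{\int\E[\var(G_{(\bx,\bz)}(\bt)\mid\bx)]\,d\nu(\bt)}{\int\E[\var(I_{\bt}\mid\bx)]\,d\nu(\bt)}.
\]

\begin{theorem}[{\citealp[Theorems~1 and~2]{hlw}}]\label{thm:pop}
\leavevmode
\begin{enumerate}
\item[(i)] If $\by$ is not almost surely constant, then $D>0$ and $T\in[0,1]$. Moreover, $T=0$ if and only if $\by$ and $\bz$ are independent, and $T=1$ if and only if $\by$ is almost surely a measurable function of $\bz$.
\item[(ii)] If $\by$ is not almost surely a measurable function of $\bx$, then the denominator of $\tc$ is positive and $\tc\in[0,1]$. Moreover, $\tc=0$ if and only if $\by$ and $\bz$ are conditionally independent given $\bx$, and $\tc=1$ if and only if $\by$ is almost surely a measurable function of $(\bx,\bz)$.
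\end{enumerate}
\end{theorem}

To estimate these measures, take i.i.d.\ copies $(\by_i,\bx_i,\bz_i)$, $i\in[n]$, with $n\ge\max\{2,d\}$. For each $n$, fix permutations $\pi_1,\dots,\pi_d$ of $[n]$ such that $\pi_1(i),\dots,\pi_d(i)$ are distinct for every $i$. With $Y_{i,j}$ denoting the $j$-th coordinate of $\by_i$, set
\[
\tilde\by_i:=(Y_{\pi_1(i),1},\dots,Y_{\pi_d(i),d}),\qquad
\tilde R(\bs y):=\sum_{i=1}^n\one\{\tilde\by_i\le\bs y\},\qquad
\check L_i:=\sum_{j=1}^n\one\{\by_j\ge\tilde\by_i\}.
\]
For $\bw$ equal to $\bz$, $\bx$ or $(\bx,\bz)$, let $M_{\bw}(i)$ be the index of a Euclidean nearest neighbor of $\bw_i$ among $\{\bw_j\}_{j\ne i}$. Ties are broken uniformly at random, independently for different $i$. The estimators are
\[
\hat T:=\frac{\sum_i\big(n\tilde R(\by_i\wedge\by_{M_{\bz}(i)})-\check L_i^2\big)}{\sum_i(n-\check L_i)\check L_i},\qquad
\htc:=\frac{\sum_i\big(\tilde R(\by_i\wedge\by_{M_{(\bx,\bz)}(i)})-\tilde R(\by_i\wedge\by_{M_{\bx}(i)})\big)}{\sum_i\big(\tilde R(\by_i)-\tilde R(\by_i\wedge\by_{M_{\bx}(i)})\big)},
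\]
with an arbitrary value when a denominator vanishes.

\begin{theorem}[{\citealp[Theorem~3]{hlw}}]\label{thm:cons}
If $\by$ is not almost surely constant, then $\hat T\asconv T$. If $\by$ is not almost surely a measurable function of $\bx$, then $\htc\asconv\tc$.
\end{theorem}

\subsection{The idea behind the population results}

Let $L^2(\by)$ be the space of square integrable measurable functions of $\by$. Everything we need at the population level follows from the next lemma.

\begin{lemma}\label{lem:dense}
If $\eta\in L^2(\by)$ satisfies $\E[\eta I_{\bt}]=0$ for $\nu$-almost every $\bt$, then $\eta=0$ almost surely. Consequently, for every Borel set $A$ with $\nu(A)=1$, the span of $\{I_{\bt}:\bt\in A\}$ is dense in $L^2(\by)$.
\end{lemma}

Conditional independence and functional dependence each say that a certain bounded operator vanishes on $L^2(\by)$. The lemma allows us to test this on the $I_{\bt}$ alone, which is what $T$ and $\tc$ do.

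\section{The limit law under independence}\label{sec:normal}

Define the kernel
\begin{equation}\label{eq:kernel}
K(\bs a,\bs b):=\tilde F(\bs a\wedge\bs b)=\int\one\{\bs a\ge\bt\}\one\{\bs b\ge\bt\}\,d\nu(\bt),
\end{equation}
and the constants
\[
\Gamma_2:=\cov\big(K(\by_1,\by_2),K(\by_1,\by_3)\big),\qquad \Gamma_1:=\var\big(K(\by_1,\by_2)\big)-2\Gamma_2.
\]
The graph enters the variance through
\[
a_n:=(n-1)\,\pr\big(M_{\bz}(1)=2,\,M_{\bz}(2)=1\big),\qquad b_n:=(n-1)\,\pr\big(M_{\bz}(1)=M_{\bz}(2)\big),
\]
where $a_1=b_1=0$. Finally, let
\[
\sigma_n^2:=\frac{\Gamma_1(1+a_n)+\Gamma_2b_n}{D^2}.
\]

\begin{theorem}[{\citealp[Theorem~5]{hlw}}]\label{thm:clt}
If $\by$ is not almost surely constant, then $0<\inf_{n\ge1}\sigma_n^2\le\sup_{n\ge1}\sigma_n^2<\infty$. If in addition $\by$ and $\bz$ are independent, then
\[
\sqrt n\,\hat T/\sigma_n\dconv\mathcal N(0,1).
\]
\end{theorem}

No condition is placed on the law of $\bz$. Thus the in-degrees of the nearest neighbor graph may be unbounded, and $\sigma_n^2$ need not converge \citep[Theorem~7]{hlw}.

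\section{Oracle analysis}\label{sec:oracle}

In this section we prove Lemma~\ref{lem:dense}, and deduce Theorem~\ref{thm:pop} and the positivity of $\Gamma_1$.

\subsection{Proof of Lemma~\ref{lem:dense}}

Let $F_j$ be the distribution function of the $j$-th coordinate of $\by$, and let $q_j(u):=\inf\{s:F_j(s)\ge u\}$ for $u\in(0,1]$, so that $q_j(u)\le s$ if and only if $u\le F_j(s)$. Let $F$ and $q$ apply these maps coordinatewise, and put $\bs U:=F(\by)$. The $j$-th coordinate of $\by$ has the law of $q_j(v)$ with $v$ uniform on $(0,1)$. Since $F_j(q_j(v))\ge v>0$ and $q_j(F_j(q_j(v)))=q_j(v)$, almost surely $\bs U\in(0,1]^d$ and $\by=q(\bs U)$.

Because $\nu$ is a product measure, it is the image under $q$ of Lebesgue measure on $(0,1)^d$. Also $I_{q(\bu)}=\one\{\bs U\ge\bu\}$. The hypothesis therefore says that
\[
\E[\eta\,\one\{\bs U\ge\bu\}]=0
\]
for Lebesgue-almost every $\bu\in(0,1)^d$. Every point of $(0,1]^d$ is a limit of such points lying below it, so by dominated convergence the identity holds on all of $(0,1]^d$. The boxes $\prod_j[u_j,1]$ are closed under intersection, generate the Borel sets of $(0,1]^d$, and exhaust this cube. By uniqueness of finite measures, $\E[\eta\mid\bs U]=0$. Since $\by=q(\bs U)$, we have $\eta=\E[\eta\mid\bs U]=0$ almost surely. The density statement follows because the span has trivial orthogonal complement. \qed

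\subsection{Proof of Theorem~\ref{thm:pop}}

It is enough to prove (ii), since (i) is the case of constant $\bx$. Write $P_{\bw}$ for conditional expectation given $\bw$, an orthogonal projection on $L^2$. For each of the three operators $B$ below, put $J(B):=\int\|BI_{\bt}\|_2^2\,d\nu(\bt)$. The definition of $\tc$ and Pythagoras' theorem give
\[
\tc=\frac{J(P_{(\bx,\bz)}-P_{\bx})}{J(\Id-P_{\bx})},\qquad
J(\Id-P_{\bx})=J(P_{(\bx,\bz)}-P_{\bx})+J(\Id-P_{(\bx,\bz)}).
\]
By Lemma~\ref{lem:dense} and continuity of $B$, we have $J(B)=0$ if and only if $B$ vanishes on $L^2(\by)$. For $B=P_{(\bx,\bz)}-P_{\bx}$, this is conditional independence of $\by$ and $\bz$ given $\bx$. For $B=\Id-P_{\bw}$, it holds exactly when $\by$ is almost surely a measurable function of $\bw$, as one sees by applying $B$ to the arctangent of each coordinate of $\by$. All claims now follow from the display. \qed

\subsection{Positivity of the variance}

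Let $\xi_i(\bt):=\one\{\by_i\ge\bt\}-G(\bt)$, and define
\[
\theta:=\int G^2\,d\nu,\qquad g_i:=\int G\,\xi_i\,d\nu,\qquad h_{ij}:=\int\xi_i\,\xi_j\,d\nu .
\]
Then $|g_i|,|h_{ij}|\le1$, and \eqref{eq:kernel} gives, for all $i,j$,
\begin{equation}\label{eq:hoeffding}
K(\by_i,\by_j)=\theta+g_i+g_j+h_{ij}.
\end{equation}

\begin{proposition}\label{prop:gamma}
The variables $g_i$ and $h_{ij}$, $i<j$, are centered and pairwise orthogonal, with $\E g_i^2=\Gamma_2$ and $\E h_{ij}^2=\Gamma_1$. If $\by$ is not almost surely constant, then $\Gamma_1>0$.
\end{proposition}

\begin{proof}
Each of these variables has mean zero when we integrate out any one response on which it depends. For two distinct variables in the list, some index occurs in just one of them, so they are orthogonal. By \eqref{eq:hoeffding}, $\Gamma_2=\E g_1^2$ and $\var(K(\by_1,\by_2))=2\E g_1^2+\E h_{12}^2$. Hence, by Fubini's theorem,
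\[
\Gamma_1=\E h_{12}^2=\iint\cov(I_{\bs s},I_{\bt})^2\,d\nu(\bt)\,d\nu(\bs s).
\]
Suppose that $\Gamma_1=0$. Then, for $\nu$-almost every $\bs s$, Lemma~\ref{lem:dense} applies to $\eta=I_{\bs s}-G(\bs s)$ and gives $\var(I_{\bs s})=0$. Thus $D=0$, and $\by$ is almost surely constant by Theorem~\ref{thm:pop}(i).
\end{proof}

\section{Convergence analysis}\label{sec:conv}

\noindent{\bf Notations.} Let $\bw\in\R^m$ be one of $\bz$, $\bx$, $(\bx,\bz)$. Write $M:=M_{\bw}$, and let $N_j:=|M^{-1}(j)|$ be the in-degree of $j$. We realize the tie-breaking by independent uniform permutations $\rho_1,\dots,\rho_n$ of $[n]$, independent of the data: $M(i)$ is the index $j\ne i$ for which $(\|\bw_j-\bw_i\|,\rho_i(j))$ is lexicographically smallest. Then $M$ is a function of the i.i.d.\ triples $\omega_i:=(\by_i,\bw_i,\rho_i)$, and the joint law of the sample and $M$ is invariant under relabeling. A superscript $(k)$ marks a quantity recomputed after $\omega_k$ is replaced by an independent copy. We put
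\[
\cI_k:=\{k\}\cup\{i:M(i)=k\}\cup\{i:M^{(k)}(i)=k\},\qquad\text{so that}\quad|\cI_k|\le1+N_k+N_k^{(k)}.
\]

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:graph}
Let $\kappa:=3^m+1$.
\begin{enumerate}
\item[(i)] $\E[N_j\mid\bw_1,\dots,\bw_n]\le\kappa$ and $\E e^{N_j}\le e^{2\kappa}$.
\item[(ii)] If $i\notin\cI_k$, then $M(i)=M^{(k)}(i)\ne k$.
\item[(iii)] For every bounded measurable $f$, we have $\E|f(\bw_{M(1)})-f(\bw_1)|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $\bw_1,\dots,\bw_n$, the events $\{M(i)=j\}$, $i\ne j$, are independent; call their probabilities $p_i$. If exactly $r\ge1$ indices $i\ne j$ have $\bw_i=\bw_j$, then each has $p_i=1/r$, so together they contribute $1$ to $\sum_ip_i$. Any two of the remaining indices with $p_i,p_\ell>0$ satisfy
\[
\|\bw_i-\bw_\ell\|\ge\max\{\|\bw_i-\bw_j\|,\|\bw_\ell-\bw_j\|\},
\]
so the angle they make at $\bw_j$ is at least $\pi/3$. The unit vectors pointing from $\bw_j$ to these points are therefore at mutual distance at least $1$. The open balls of radius $1/2$ around these vectors are disjoint and lie in a ball of radius $3/2$, so there are at most $3^m$ of them. Thus $\sum_ip_i\le\kappa$, and the conditional mean of $e^{N_j}$ is $\prod_i(1+(e-1)p_i)\le e^{2\kappa}$.

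(ii) For $i\ne k$, the replacement changes only the score of candidate $k$ in the minimization that defines $M(i)$. If $k$ wins neither before nor after, the winner is unchanged.

(iii) For measurable $\varphi\ge0$, symmetry and (i) give
\[
\E\varphi(\bw_{M(1)})=\frac1n\sum_j\E[N_j\varphi(\bw_j)]\le\kappa\,\E\varphi(\bw).
\]
Replacing $f$ by $f_0$ therefore changes the expectation in (iii) by at most $(\kappa+1)\E|f(\bw)-f_0(\bw)|$. Bounded continuous functions are dense in $L^1$ of the law of $\bw$, so we may assume that $f$ is continuous. Almost surely every ball around $\bw_1$ has positive probability. Hence $\bw_{M(1)}\to\bw_1$ in probability, and bounded convergence finishes the proof.
\end{proof}

\begin{lemma}\label{lem:resample}
For every bounded measurable function $V$ of $\omega_1,\dots,\omega_n$,
\begin{equation}\label{eq:resample}
\|V-\E V\|_4\le C\sqrt n\,\max_k\|V-V^{(k)}\|_4 .
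\end{equation}
In particular, if $V=\frac1n\sum_if_{i,M(i)}(\by_i,\by_{M(i)})$ for deterministic measurable functions with $|f_{ij}|\le1$, then
\begin{equation}\label{eq:edge}
\|V-\E V\|_4\le Cn^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The variables $\delta_k:=\E[V-V^{(k)}\mid\omega_1,\dots,\omega_k]$ are the increments of the Doob martingale of $V$, and $\|\delta_k\|_4\le\|V-V^{(k)}\|_4$ by Jensen's inequality. The inequality of \citet{burkholder} states that martingale differences satisfy $\E(\sum_k\delta_k)^4\le C\,\E(\sum_k\delta_k^2)^2$ with an absolute constant. Hence $\|V-\E V\|_4^2\le C\sum_k\|\delta_k\|_4^2$, which gives \eqref{eq:resample}. For the edge sum, Lemma~\ref{lem:graph}(ii) gives $|V-V^{(k)}|\le2|\cI_k|/n$, and the fourth moment of $|\cI_k|$ is at most $C$ by Lemma~\ref{lem:graph}(i).
\end{proof}

By Markov's inequality and the Borel--Cantelli lemma, any sequence satisfying \eqref{eq:edge} has $V-\E V\asconv0$. This holds however the tie-breaking is coupled across different $n$.

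\begin{lemma}\label{lem:gc}
Let $\varepsilon_n:=\sup_{\bs y}|\tilde R(\bs y)/n-\tilde F(\bs y)|$. Then $\E\varepsilon_n\to0$ and $\varepsilon_n\asconv0$.
\end{lemma}

\begin{proof}
The vector $\tilde\by_i$ is built from the $d$ distinct observations indexed by $\{\pi_1(i),\dots,\pi_d(i)\}$, so its law is $\nu$. Each of these index sets meets at most $d(d-1)$ others. Greedy coloring thus splits $[n]$ into at most $d^2$ classes, within each of which the index sets are disjoint and the $\tilde\by_i$ are i.i.d.

Let $e_r$ be the expected uniform distance between $\tilde F$ and the empirical distribution function of $r$ independent draws from $\nu$. The Glivenko--Cantelli theorem, valid for every law on $\R^d$, says that this distance tends to zero almost surely, so $e_r\to0$. The triangle inequality over the classes gives $\E\varepsilon_n\le d^2\max_{r\le n}re_r/n\to0$. Finally, replacing one observation changes $\varepsilon_n$ by at most $d/n$. By \eqref{eq:resample}, $\varepsilon_n$ satisfies \eqref{eq:edge}, and so $\varepsilon_n\asconv0$.
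\end{proof}

\subsection{Proof of Theorem~\ref{thm:cons}}

For a kernel $H$ on $\R^d\times\R^d$, define
\[
A_{\bw}(H):=\frac1n\sum_iH(\by_i,\by_{M_{\bw}(i)}),\qquad
\Adiag(H):=\frac1n\sum_iH(\by_i,\by_i),\qquad
\Aall(H):=\frac1{n^2}\sum_{i,j}H(\by_i,\by_j).
\]
Let $K_n(\bs a,\bs b):=\tilde R(\bs a\wedge\bs b)/n$, so that $|K_n-K|\le\varepsilon_n$. Double counting gives $\sum_i\check L_i=\sum_j\tilde R(\by_j)$ and $\sum_i\check L_i^2=\sum_{j,k}\tilde R(\by_j\wedge\by_k)$. Therefore
\begin{equation}\label{eq:ratio}
\hat T=\frac{A_{\bz}(K_n)-\Aall(K_n)}{\Adiag(K_n)-\Aall(K_n)},\qquad
\htc=\frac{A_{(\bx,\bz)}(K_n)-A_{\bx}(K_n)}{\Adiag(K_n)-A_{\bx}(K_n)}.
\end{equation}
With $\tau_{\bw}:=\int\E[G_{\bw}(\bt)^2]\,d\nu(\bt)$ and $\tau:=\int G\,d\nu$, the population measures are
\[
T=\frac{\tau_{\bz}-\theta}{\tau-\theta},\qquad\tc=\frac{\tau_{(\bx,\bz)}-\tau_{\bx}}{\tau-\tau_{\bx}}.
\]
Their denominators are positive by Theorem~\ref{thm:pop}, and $\tau-\theta=D$. So it suffices to prove
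\begin{equation}\label{eq:limits}
\Adiag(K_n)\asconv\tau,\qquad\Aall(K_n)\asconv\theta,\qquad A_{\bw}(K_n)\asconv\tau_{\bw}.
\end{equation}

By Lemma~\ref{lem:gc}, we may replace $K_n$ by $K$. Let $G_n(\bt):=\frac1n\sum_i\one\{\by_i\ge\bt\}$. By \eqref{eq:kernel}, $\Adiag(K)=\int G_n\,d\nu$ and $\Aall(K)=\int G_n^2\,d\nu$. The strong law and Fubini's theorem show that, almost surely, $G_n\to G$ at $\nu$-almost every point. The first two limits follow by bounded convergence.

For the third, \eqref{eq:edge} gives $A_{\bw}(K)-\E A_{\bw}(K)\asconv0$. Given all the $\bw_i$ and $\rho_i$, the index $M(1)\ne1$ is fixed and the responses are independent. Hence, by symmetry and \eqref{eq:kernel},
\[
\E A_{\bw}(K)=\int\E\big[G_{\bw_1}(\bt)\,G_{\bw_{M(1)}}(\bt)\big]\,d\nu(\bt),
\]
where $G_{\bs w}(\bt)=\pr(\by\ge\bt\mid\bw=\bs w)$. For each $\bt$, the integrand tends to $\E[G_{\bw}(\bt)^2]$ by Lemma~\ref{lem:graph}(iii). So $\E A_{\bw}(K)\to\tau_{\bw}$ by bounded convergence. \qed

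\subsection{Proof of Theorem~\ref{thm:clt}}

Take $\bw=\bz$. Counting ordered pairs of indices and using symmetry, we have
\begin{equation}\label{eq:ab}
na_n=\E\,\#\{i:M(M(i))=i\},\qquad nb_n=\E\sum_kN_k(N_k-1)=\E\sum_k(N_k-1)^2,
\end{equation}
where the last step uses $\sum_kN_k=n$. Thus $a_n\le1$, and $b_n\le C$ by Lemma~\ref{lem:graph}(i). Proposition~\ref{prop:gamma} now gives $0<\Gamma_1\le D^2\sigma_n^2\le C$ for all $n$, which is the first claim.

From now on $\by$ and $\bz$ are independent, so $M$ is independent of $(\by_1,\dots,\by_n)$. Put $\bar\xi:=\frac1n\sum_i\xi_i$. By \eqref{eq:hoeffding},
\[
A_{\bz}(K)=\theta+\frac1n\sum_k(N_k+1)g_k+\frac1n\sum_ih_{i,M(i)},\qquad
\Aall(K)=\theta+\frac2n\sum_kg_k+\int\bar\xi^{\,2}\,d\nu .
\]
The numerator of $\hat T$ in \eqref{eq:ratio} is therefore $S_n/n+R_n$, where
\[
S_n:=\sum_k(N_k-1)g_k+\sum_ih_{i,M(i)},\qquad
R_n:=(A_{\bz}-\Aall)(K_n-K)-\int\bar\xi^{\,2}\,d\nu .
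\]
The denominator tends to $D$ almost surely by \eqref{eq:limits}. Let $s_n^2:=nD^2\sigma_n^2$, so that $s_n^2\ge n\Gamma_1$. By Slutsky's theorem, it remains to show that $\sqrt n\,\E|R_n|\to0$ and $S_n/s_n\dconv\mathcal N(0,1)$.

\paragraph{Analysis of $R_n$.} Condition on the responses. This leaves the law of $M$ unchanged, and turns $c_{ij}:=(K_n-K)(\by_i,\by_j)$ into constants with $|c_{ij}|\le\varepsilon_n$. Since $M(i)$ is uniform on $[n]\setminus\{i\}$, the average $\frac1n\sum_ic_{i,M(i)}$ has mean $\frac1{n(n-1)}\sum_{i\ne j}c_{ij}$. This is within $2\varepsilon_n/n$ of $\frac1{n^2}\sum_{i,j}c_{ij}$. By \eqref{eq:edge}, applied to constant functions $f_{ij}$, the expected distance of the average from its mean is at most $C\varepsilon_n/\sqrt n$. Averaging over the responses and using $\E\int\bar\xi^{\,2}d\nu=D/n$, we get from Lemma~\ref{lem:gc} that
\[
\sqrt n\,\E|R_n|\le C\,\E\varepsilon_n+D/\sqrt n\to0.
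\]

\paragraph{Analysis of $S_n$.} We use the martingale central limit theorem in the following form, a special case of \citet[Theorem~2.3]{mcleish}. If $(\zeta_{nk})_{k\le n}$ is a martingale difference sequence for each $n$, with $\E\max_k\zeta_{nk}^2\to0$ and $\sum_k\zeta_{nk}^2\to1$ in probability, then $\sum_k\zeta_{nk}\dconv\mathcal N(0,1)$.

Let $w_{jk}:=\one\{M(j)=k\}+\one\{M(k)=j\}$. Then
\[
S_n=\sum_k\Delta_k,\qquad\Delta_k:=(N_k-1)g_k+\sum_{j:\,j<k}w_{jk}h_{jk}.
\]
Integrating out $\by_k$ shows that the $\Delta_k$ are martingale differences for the filtration $\sigma(M,\by_1,\dots,\by_k)$. Put $V:=\sum_k\Delta_k^2$, and note that $\sum_{j<k}w_{jk}^2=n+\#\{i:M(M(i))=i\}$. The orthogonality in Proposition~\ref{prop:gamma} and the identities \eqref{eq:ab} give
\[
\E V=\Gamma_2\,\E\sum_k(N_k-1)^2+\Gamma_1\,\E\sum_{j<k}w_{jk}^2=n\Gamma_2b_n+n\Gamma_1(1+a_n)=s_n^2 .
\]

Let $\Lambda:=1+\max_jN_j$. Since $\sum_jw_{jk}=N_k+1$, we have $|\Delta_k|\le2\Lambda$. Lemma~\ref{lem:graph}(i) gives $\E\Lambda^{12}\le\sum_j\E(1+N_j)^{12}\le Cn$. Hence
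\[
\E\max_k\Delta_k^2\le Cn^{1/6}=o(s_n^2),
\]
which is the first condition of the martingale theorem for $\zeta_{nk}=\Delta_k/s_n$.

For the second condition, replace $\omega_k$ by an independent copy. Each $\Delta_j$ is determined by the edges $i\to M(i)$ that touch $j$ and by the responses at their endpoints. By Lemma~\ref{lem:graph}(ii), an edge leaving $i\notin\cI_k$ keeps both its endpoints and both its responses. So $\Delta_j$ is unchanged unless $j\in\cI_k\cup M(\cI_k)\cup M^{(k)}(\cI_k)$. With $\bar\Lambda:=\max\{\Lambda,\Lambda^{(k)}\}$, at most $3|\cI_k|\le6\bar\Lambda$ terms of $V$ change, each by at most $4\bar\Lambda^2$. Therefore
\[
\|V-V^{(k)}\|_4\le24\,(\E\bar\Lambda^{12})^{1/4}\le Cn^{1/4},
\]
and \eqref{eq:resample} gives $\|V-s_n^2\|_4\le Cn^{3/4}=o(s_n^2)$. Thus $V/s_n^2\to1$ in probability, and $S_n/s_n\dconv\mathcal N(0,1)$. \qed

\begin{remark}[uniformity in the law of $\bz$]
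The constants in this proof depend on $\bz$ only through its dimension, and $\varepsilon_n$ and the denominator of $\hat T$ involve only the responses. The proof therefore still applies if the law of $\bz$ varies with $n$. For a fixed law of $\by$ and a fixed dimension of $\bz$, the normal approximation in Theorem~\ref{thm:clt} is thus uniform over all laws of $\bz$.
\end{remark}

\end{document}
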